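\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[textwidth=6.1in,textheight=8.9in,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HZ}{H\underline{\mathbb Z}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\holim}{\operatorname*{holim}}

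\begin{document}
\title[The graded Tambara functor of $\HZ$]{A short computation of the $RO$-graded Tambara functor of $\HZ$ for cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's computation of the $RO$-graded Tambara functor of $\HZ$ for all finite cyclic groups. For a cyclic $p$-group, $\HZ$ is a finite homotopy limit of localizations at Euler and orientation classes, and the homotopy of these localizations is read off from the cellular chains of representation spheres. This gives the Green functor. The norms follow from multiplicativity and one explicit homotopy. The proof uses no spectral sequences, no completions, and no norm structures on localized spectra.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Integral homology is represented by $H\Z$, whose coefficient ring is just $\Z$. For a finite group $G$, the same role is played by the Eilenberg--Mac Lane spectrum $H=\HZ$ of the constant Mackey functor. Its coefficient groups $\pi_V^K(H)$, for $K\le G$ and $V\in RO(K)$, are much more complicated. They are the starting point of the slice spectral sequences in \cite{HHR16}.

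These groups have products, restrictions, transfers and Weyl actions. Since $H$ is a genuine commutative ring spectrum \cite{Ullman}, they also have norms
\[
N_K^L\colon\pi_V^K(H)\longrightarrow\pi_{\Ind_K^LV}^L(H)\qquad(K\le L\le G).
\]
The whole structure is a graded Tambara functor \cite{AB}. Zhang determined it for every cyclic group \cite[Theorems 1.1 and 1.4]{Zhang}. We give a new proof of his theorem, with the same formulas.

\begin{theorem}[Zhang]\label{thm:main}
Let $G$ be a finite cyclic group. The graded Tambara functor of $H$ is as follows.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $G=C_{p^n}$, with $p$ any prime, Theorem~\ref{thm:groups} gives the groups, Proposition~\ref{prop:products} the products, and Propositions~\ref{prop:restr} and~\ref{prop:cross} the restrictions and transfers. For general $G$ these are given by Theorem~\ref{thm:sylow} and Proposition~\ref{prop:sylow-ops}. Lemma~\ref{lem:weyl} gives the Weyl actions.
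\item Theorems~\ref{thm:vertex-norm} and~\ref{thm:edge-norm} give the norm from $C_{p^k}$ to $C_{p^{k+1}}$ on every class, and Theorem~\ref{thm:all-norms} gives all other norms.
\end{enumerate}
Lemma~\ref{lem:units} carries the formulas from the selected degrees of Section~\ref{sec:selected} to all degrees.
\end{theorem}

The proof has two main steps. Let $G=C_{p^n}$, and let $a_j$ and $u_j$ be the Euler and orientation classes of the standard plane with kernel $C_{p^j}$. Put
\[
R_i=H[a_0^{-1},\dots,a_{i-1}^{-1},u_i^{-1},\dots,u_{n-1}^{-1}],\qquad Q_i=R_i[a_i^{-1}]=R_{i+1}[u_i^{-1}].
\]
The first step is the Mayer--Vietoris decomposition
\[
H\simeq\holim\bigl(R_0\to Q_0\leftarrow R_1\to\cdots\to Q_{n-1}\leftarrow R_n\bigr).
\]
Each homotopy group of $R_i$ or $Q_i$ is an ordinary Bredon homology group of a representation sphere. It is cyclic and generated by a monomial, so every map in the diagram is visible.

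The second step concerns norms. Classes detected in the $R_i$ are locally fractions, and their norms follow from multiplicativity. The other classes are sums of boundaries $\partial_iz$ of fractions $z\in\pi_\star Q_i$. For these we prove
\[
N(\partial_iz)=\partial_i(a_{\bar\rho}\,Nz),
\]
where $\bar\rho$ is the reduced regular representation of the quotient group of order $p$. This comes from a straight-line homotopy between two maps of spaces.

The computation for $C_p$ goes back to Stong and Lewis \cite{Lewis}. Zeng \cite{Zeng}, Georgakopoulos \cite{Geo} and Yan \cite{Yan} treated groups of order $p^2$. For odd $p$, Ayala--Mazel-Gee--Rozenblyum \cite{AMGR} found chain complexes computing the Mackey functors for $C_{p^n}$. The positive cone and its gold relation are described in \cite{HHR17,Zeng,SY,BD,DH}; we reprove the part we need. The units of Lemma~\ref{lem:units} are also known \cite{Zeng,AngPic,BD}, and Section~\ref{sec:assembly} is the usual stable element argument, as in \cite{AngSylow,Zhang}.

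The closest work is \cite{Zhang}. The formulas, the valuation coordinates and the shape of the diagram above are due to Zhang. He builds the diagram from the generalized Tate squares of \cite{GM}, obtains its backward arrows from an Euler nilpotence theorem, and computes its terms with homotopy fixed point spectral sequences. In his appendix he identifies the completed terms with localizations, using the positive cone. We take the localizations as the definition, and then the completions, the nilpotence theorem and the spectral sequences are not needed. For norms, he lifts the diagram to algebras over an $N_\infty$ operad and applies Balderrama's results on power operations \cite{Bal}. Lemma~\ref{lem:norm-delta} replaces both steps. We do not reprove his general Tate compression theorem, which Theorem~\ref{thm:main} does not require.

Two other ideas should be credited. Balmer and Gallauer \cite{BG} cover the spectrum of permutation modules by open sets on which analogues of Euler or orientation classes are invertible; see \cite{DG,GoM} for integral versions. Our diagram can be viewed as a \v Cech complex for such a cover. Also, the fact that power operations commute with connecting maps up to an Euler class appears in Bruner's work \cite{BMMS} and in \cite{Bal}. Lemma~\ref{lem:norm-delta} is an elementary case of it. No result from these papers is used.

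Section~\ref{sec:found} fixes signs and reduces the grading. Section~\ref{sec:val} computes the localizations. Section~\ref{sec:green} treats the Green functor of $C_{p^n}$, and Section~\ref{sec:assembly} that of any cyclic group. Section~\ref{sec:norms} computes the norms.

All constructions on spectra are derived. We write $S(W)$ for the unit sphere of $W$, and $H_K^\star(X)=\pi_\star^KF(X_+,H)$ for a $K$-space $X$.

\section{Foundations}\label{sec:found}

This section sets up the grading and lists the formal properties of norms that we use. Fix a generator $\gamma_G$ of $G$, and put $\gamma_K=\gamma_G^{[G:K]}$. Let $\lambda(c)$ be $\C$ with $\gamma_K$ acting by $e^{2\pi ic/|K|}$. This notation is compatible with restriction. If $|K|$ is even, $\sigma$ is the sign representation.

\subsection{Degrees and signs}

A \emph{degree} for $K$ is a pair $V=V^+-V^-$. Here $V^+$ is a complex representation, and $V^-$ is a real representation with an orientation of its underlying vector space, not necessarily invariant. Twice a real representation is complex, so every element of $RO(K)$ is represented. We call $V$ \emph{complex} if $V^-$ is also complex, with the complex orientation. Put
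\[
\pi_V^K(M)=[S^{V^+},S^{V^-}\wedge M]^K .
\]
Sums, restrictions and inductions of degrees are formed termwise. We orient $\Ind_K^L$ by listing the cosets in the order $1,\gamma_L,\gamma_L^2,\dots$. If $\dim V=0$, restriction to the trivial group $e$ gives a map $\deg\colon\pi_V^K(H)\to\Z$.

A self-map of a representation sphere acts on an $H$-module through $\pi_0^K(H)=\Z$, that is, by its underlying degree. So for an isomorphism $f\colon V\to V'$, the map $\sgn\det(f)\,f_*$ is independent of $f$. We use it to identify $\pi_V^K$ with $\pi_{V'}^K$, and we cancel complex summands common to $V^+$ and $V^-$. With these identifications, classes of complex degree are central.

\begin{lemma}[Weyl actions]\label{lem:weyl}
Let $K\le L$ and let $V$ be a degree for $L$. An element $g\in L$ acts on $\pi_V^K(H)$ by $\det(g|V)=\pm1$. On the homotopy of any $H$-module, $\tr_K^L\res_K^L=[L:K]$.
\end{lemma}

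\begin{proof}
The element $g$ defines $K$-maps of $S^{V^+}$, $S^{V^-}$ and $H$, and the action is conjugation by these. The map of $H$ is the identity on $\underline\pi_0$, so it is homotopic to the identity. The maps of spheres act by their underlying degrees. The last claim follows from $\tr_K^L(1)=[L:K]$ and Frobenius reciprocity.
\end{proof}

The norm of a class is its indexed smash power followed by the multiplication of $H$. For a $K$-space $X$ with coinduced $L$-space $X^{L/K}$, the same construction gives a natural map $N_K^L\colon H_K^\star(X)\to H_L^\star(X^{L/K})$. We use the following general properties \cite[Section~2.3 and Appendix~A]{HHR16}, \cite{AB}.

\begin{enumerate}[label=(N\arabic*)]
\item Norms are unital, multiplicative and transitive, with respect to the canonical isomorphisms of induced degrees. In our conventions, $N(xy)=N(x)N(y)$ if $x$ or $y$ has complex degree. For $x\in\pi_V^J(H)$, $a=[K:J]$ and $b=[L:K]$, transposing an $a\times b$ array of copies of $V$ gives
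\[
N_J^Lx=(-1)^{\binom a2\binom b2\dim V}N_K^LN_J^Kx .
\]
\item For $P\le L$ and $x\in\pi_V^K(H)$, the double coset formula reads
\[
\res_P^LN_K^Lx=\sgn\det(\kappa_P)\,\bigl(N_{P\cap K}^P\res^K_{P\cap K}x\bigr)^{[L:PK]} .
\]
Here $\kappa_P\colon\bigoplus_g\Ind_{P\cap K}^PV\to(\Ind_K^LV)|_P$ is $s\otimes v\mapsto sg\otimes v$ on the summand $g$, and $g$ runs through representatives of $L/PK$. No conjugations appear, since $L$ is abelian and acts trivially on $H$ up to homotopy. In particular $\deg N_K^Lx=(\deg x)^{[L:K]}$ in complex degrees of dimension zero, and $N_K^L(m)=m^{[L:K]}$ for $m\in\Z$.
\item If $[L:K]=p$ is prime, then $N(x+y)-N(x)-N(y)$ is a signed sum of transfers of products of $p$ factors, each equal to $x$ or $y$.
\end{enumerate}

\subsection{Selected degrees}\label{sec:selected}

From here to the end of Section~\ref{sec:green}, let $G=C_{p^n}$.

The Euler class $a_W\in\pi_{-W}^G(H)$ is represented by the inclusion $S^0\to S^W$. The group $\pi^G_{m-W}(H)$ is the $m$th homology of the $G$-invariants in the reduced cellular chain complex of $S^W$. For complex $W$, the fundamental cycle is invariant. So $\deg\colon\pi^G_{\dim W-W}(H)\to\Z$ is an isomorphism, and the orientation class $u_W$ is the element with $\deg u_W=1$. For $0\le j<n$ put
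\[
\lambda_j=\lambda(p^j),\qquad a_j=a_{\lambda_j},\qquad u_j=u_{\lambda_j}.
\]
The kernel of $\lambda_j$ is $C_{p^j}$. For $p=2$ we have $\lambda_{n-1}=2\sigma$ and $a_{n-1}=a_\sigma^2$.

\begin{lemma}\label{lem:units}
Let $D$ be a complex degree with $\dim D^J=0$ for all $J\le G$. Then $\deg\colon\pi_D^G(H)\to\Z$ is an isomorphism, and the class $v_D$ with $\deg v_D=1$ is a unit. Products, restrictions and norms of such classes are again such classes. For $r>0$ prime to $p$,
\[
a_{\lambda(rp^j)}=r\,v_{\lambda_j-\lambda(rp^j)}\,a_j .
\]
\end{lemma}

\begin{proof}
The degree $D$ is a sum of terms $\lambda(c)-\lambda(rc)$ with $r>0$ prime to $p$. Let $J$ be the kernel of $\lambda(c)$. The map $z\mapsto z^r$ gives a class $f\in\pi^G_{\lambda(c)-\lambda(rc)}(H)$ with $\deg f=r$. The transfer of $1$ from $J$ is a class in the same group, with $\deg$ equal to $[G:J]$. Some integer combination of the two has $\deg$ equal to $1$. Multiplying these combinations gives $v_D$.

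Now $v_Dv_{-D}=1$ in $\pi_0^G(H)=\Z$. So $v_D$ is a unit and $\pi_D^G(H)=\Z v_D$. The hypothesis on $D$ is preserved by sums, restriction and induction, so the next claim follows by computing $\deg$. For $c=p^j$ we have $f=rv_{\lambda_j-\lambda(rp^j)}$ and $a_{\lambda(rp^j)}=fa_j$.
\end{proof}

Every real representation is the sum of a complex one and one of $0$, $\R$, $\sigma$, $\R\oplus\sigma$. So multiplication by some $v_D$ identifies any degree with exactly one \emph{selected degree}, of the form $V$ or $V-1$ with
\begin{equation}\label{eq:coords}
V=U-\epsilon\sigma,\qquad U=2t_n-\sum_{j=0}^{n-1}(t_{j+1}-t_j)\lambda_j .
\end{equation}
Here $t_j=\frac12\dim U^{C_{p^j}}\in\Z$ and $\epsilon\in\{0,1\}$, with $\epsilon=0$ for odd $p$. Following \cite{Zhang}, we call $V$ \emph{natural} and $V-1$ \emph{shifted}. Thus a degree is natural when its $G$-fixed part has even dimension.

By Lemma~\ref{lem:units} and Frobenius reciprocity, all structure maps respect these identifications. For example, $N(v_Dx)=v_{\Ind D}N(x)$. From now on we omit the units $v_D$.

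\section{Valuation language}\label{sec:val}

In this section we compute the homotopy of the localizations $R_i$ and $Q_i$. Let $n\ge1$. A \emph{monomial} is a product of integer powers of the $a_j$ and $u_j$, possibly times $a_\sigma$. Its \emph{value} $\nu\in\Z[1/p]$ is defined multiplicatively by
\[
\nu(a_j)=\nu(a_\sigma)=1,\qquad \nu(u_j)=p^{n-j}.
\]

Let $V$ be a natural degree as in \eqref{eq:coords}, and let $0\le i<n$. There is exactly one monomial of degree $V$ that involves only $a_\sigma$, $a_0,\dots,a_i$ and $u_i,\dots,u_{n-1}$. It is
\[
g_i(V)=a_\sigma^\epsilon\;\prod_{j<i}a_j^{t_{j+1}-t_j}\cdot a_i^{-t_i}u_i^{t_{i+1}}\cdot\prod_{j>i}u_j^{t_{j+1}-t_j}.
\]
Its value is $p^{b_i}$, where $b_i=t_{i+1}+\dots+t_n$.

\begin{definition}\label{def:groups}
For $0\le i<n$, put
\[
T_i(V)=\begin{cases}p^{b_i}\Z/p^{b_i+n-i}\Z,&\epsilon=0,\\ 2^{b_i}\Z/2^{b_i+1}\Z,&\epsilon=1.\end{cases}
\]
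Put $T_n(V)=0$. Put $T_{-1}(V)=0$ if $t_0\ne0$. If $t_0=0$, let $T_{-1}(V)$ be $p^{b_0}\Z$ for $\epsilon=0$ and $T_0(V)$ for $\epsilon=1$, and put $g_{-1}=g_0$. Finally, for $0\le i\le n$,
\[
A_i(V)=\begin{cases}T_i(V),&t_i<0,\\ T_{i-1}(V),&t_i\ge0.\end{cases}
\]
We write $[q]$ for the class of $q$ in any of these groups. An element of a zero group is represented by $0$, and any expression in a zero group is read as $0$.
\end{definition}

\begin{remark}
Zhang's coordinates for $V$ are $(t_0-\frac\epsilon2,\dots,t_{n-1}-\frac\epsilon2,t_n)$. Since $b_{i-1}=b_i+t_i$, the groups $A_i(V)$ and $T_i(V)$ for $i\ge0$ are those of \cite[(5.5)]{Zhang}. For $n=0$ the definition gives $A_0(V)=\pi_V^e(H)$.
\end{remark}

\begin{lemma}[The positive cone]\label{lem:cone}
Suppose $t_0\le t_1\le\dots\le t_n$. Then $\pi_{V-1}^G(H)=0$, and
\[
\pi_V^G(H)\cong\begin{cases}
T_i(V),\text{ generated by }g_i(V),&t_i<0\le t_{i+1},\\
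T_{-1}(V),\text{ generated by }g_{-1}(V),&t_0=0,\\
0,&t_0>0\text{ or }t_n<0.
\end{cases}
\]
A monomial $m$ of degree $V$ with nonnegative exponents corresponds to $[\nu(m)]$.
\end{lemma}

\begin{proof}
First let $\epsilon=0$. Write $V=2t_n-W$ with $W=\mu_1\oplus\dots\oplus\mu_r$. Each $\mu_s$ is some $\lambda_j$, and we order them so that their kernels $J_s$ decrease. Put $W_s=\mu_1\oplus\dots\oplus\mu_s$. Cut $\mu_s\smallsetminus0$ into one orbit of rays and one orbit of sectors. Their products with $W_{s-1}$ are the cells of $S^{W_s}\smallsetminus S^{W_{s-1}}$. They form one orbit $G/J_s$ in each of the dimensions $2s-1$ and $2s$. The boundary of each $(2s-1)$-cell is the fundamental cycle of $S^{W_{s-1}}$. So the invariant chains of $S^W$ are
\[
\Z\xleftarrow{\,|G/J_1|\,}\Z\xleftarrow{\ 0\ }\Z\xleftarrow{\,|G/J_2|\,}\Z\xleftarrow{\ 0\ }\cdots\xleftarrow{\,|G/J_r|\,}\Z\xleftarrow{\ 0\ }\Z .
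\]
The odd homology is zero. The homology in dimension $2s$ is cyclic, of order $|G/J_{s+1}|$ for $s<r$ and infinite for $s=r$. It is generated by the fundamental cycle of $S^{W_s}$, which is $u_{\mu_1}\cdots u_{\mu_s}a_{\mu_{s+1}}\cdots a_{\mu_r}$. Take $s=t_n$. Then $s=r$ means $t_0=0$, and $\mu_{s+1}=\lambda_i$ means $t_i<0\le t_{i+1}$. This gives the groups and generators. In particular $p^{n-j}a_j=0$.

For $j<l$, the map $z\mapsto z^{p^{l-j}}$ from $S^{\lambda_j}$ to $S^{\lambda_l}$ gives a class $f$ with $fa_j=a_l$ and $fu_j=p^{l-j}u_l$. Hence we have the gold relation
\[
a_lu_j=p^{l-j}a_ju_l .
\]
It respects values if we give $p$ the value $p$. Applying it repeatedly turns $m$ into a power of $p$ times a monomial in which every index of an $a$ is at most every index of a $u$. That monomial is the generator $g$, so $m=(\nu(m)/\nu(g))\,g$.

Now let $\epsilon=1$ and $K=C_{2^{n-1}}$. The cofiber sequence $G/K_+\to S^0\to S^\sigma$ gives a long exact sequence
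\[
\cdots\to\pi_U^K(H)\xrightarrow{\tr}\pi_U^G(H)\xrightarrow{a_\sigma}\pi_{U-\sigma}^G(H)\xrightarrow{\res}\pi_{U-1}^K(H)\xrightarrow{\tr}\pi_{U-1}^G(H)\to\cdots .
\]
By the first case, the generator of $\pi_U^G(H)$ restricts to a generator of $\pi_U^K(H)$, and restriction halves its order when that is finite and greater than $1$. Since $\tr\res=2$, the transfer is injective with image $2\pi_U^G(H)$. The same holds for $U-2$, and the groups in degree $U-1$ vanish. So $a_\sigma$ identifies $\pi_U^G(H)/2$ with $\pi^G_{U-\sigma}(H)$, and $\pi_{U-\sigma-1}^G(H)=0$.
\end{proof}

For a class $x$ of complex degree, let $H[x^{-1}]$ be its mapping telescope. We invert several classes by smashing these modules over $H$. So the $H$-modules
\[
H_{i,j}=H[a_0^{-1},\dots,a_{i-1}^{-1},u_j^{-1},\dots,u_{n-1}^{-1}]\qquad(0\le i,j\le n)
\]
form a commutative diagram, with maps $H_{i,j}\to H_{i',j'}$ for $i\le i'$ and $j\ge j'$. We have $H=H_{0,n}$, $R_i=H_{i,i}$ and $Q_i=H_{i+1,i}$. Each $\pi_\star^G(H_{i,j})$ is a localization of the ring $\pi_\star^G(H)$. The class $f$ in the last proof shows that $a_j$ divides $a_i$ for $j<i$, so $H_{i+1,n}=H[a_i^{-1}]$.

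\begin{proposition}\label{prop:local}
The homotopy groups of $R_i$ and $Q_i$ vanish in shifted degrees. In a natural degree $V$,
\[
\pi_V^G(R_i)\cong A_i(V),\qquad\pi_V^G(Q_i)\cong T_i(V).
\]
Every monomial $m$ defined in the localization corresponds to $[\nu(m)]$. Hence products are given by $[q][q']=[qq']$, and the maps $R_i\to Q_i\leftarrow R_{i+1}$ by $[q]\mapsto[q]$.
\end{proposition}

\begin{proof}
Let $s$ be the product of the inverted classes. The group in degree $V$ is the colimit of the groups $\pi^G_{V+r|s|}(H)$ as $r\to\infty$. Adding $|s|$ increases every difference $t_{j+1}-t_j$, so Lemma~\ref{lem:cone} applies for large $r$. For $Q_i$, we have $t_i\to-\infty$ and $t_{i+1}\to\infty$. For $R_i$, the coordinate $t_i$ is constant, the earlier ones tend to $-\infty$, and the later ones tend to $\infty$.

So for large $r$ the group is $T_l(V+r|s|)$. Here $l=i$ for $Q_i$, while for $R_i$ we have $l=i$ if $t_i<0$ and $l=i-1$ if $t_i\ge0$. Its order is independent of $r$. If it is nonzero, its generator is $g_l(V+r|s|)=s^rg_l(V)$. Thus the system is eventually constant, and the colimit is $T_l(V)$, generated by $g_l(V)$. The claims about shifted degrees and monomials also follow from Lemma~\ref{lem:cone}.
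\end{proof}

\section{Prime-power Green functor}\label{sec:green}

We now recover $H$ from its localizations and read off the Green functor.

\subsection{Homotopy groups and products}

\begin{lemma}\label{lem:square}
Let $0\le i<n$ and $u=u_i\cdots u_{n-1}$. Let $W$ be a complex representation whose irreducible summands have kernels contained in $C_{p^i}$. For every $H$-module $M$, the class $u$ acts invertibly on $F(S(W)_+,M)$, and the following squares are homotopy pullbacks:
\[
\begin{tikzcd}
M\ar[r]\ar[d,"a_W"']&M[u^{-1}]\ar[d,"a_W"]\\
S^W\wedge M\ar[r]&S^W\wedge M[u^{-1}]
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
M\ar[r]\ar[d]&M[u^{-1}]\ar[d]\\
M[a_i^{-1}]\ar[r]&M[a_i^{-1},u^{-1}].
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
The space $S(W)$ is a finite complex with isotropy groups in $C_{p^i}$, and $u$ restricts to $1$ on $C_{p^i}$. The first claim follows by induction over cells. In the left square, the vertical cofibers are $S^W\wedge F(S(W)_+,M)$ and its localization at $u$, so they agree. The right square is the colimit of the left squares for the multiples $W$ of $\lambda_i$.
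\end{proof}

\begin{theorem}[Homotopy groups]\label{thm:groups}
There is a cofiber sequence of $H$-modules
\begin{equation}\label{eq:fiber}
H\xrightarrow{\ d\ }C^0=\prod_{i=0}^nR_i\xrightarrow{\ \Delta\ }C^1=\prod_{i=0}^{n-1}Q_i\xrightarrow{\ \partial\ }\Sigma H .
\end{equation}
In a natural degree $V$, the map $\Delta$ induces
\[
\Delta_V\colon\prod_{i=0}^nA_i(V)\longrightarrow\prod_{i=0}^{n-1}T_i(V),\qquad(q_0,\dots,q_n)\longmapsto(q_0-q_1,\dots,q_{n-1}-q_n),
\]
and $d$ and $\partial$ induce isomorphisms
\[
\pi_V^G(H)\cong\ker\Delta_V,\qquad\pi_{V-1}^G(H)\cong\coker\Delta_V .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:square} for $M=H_{i,n}$ gives $H_{i,n}\simeq R_i\times_{Q_i}H_{i+1,n}$. The map $H_{i+1,n}\to Q_i$ factors through $R_{i+1}$, and $H_{n,n}=R_n$. By descending induction,
\[
H_{i,n}\simeq\holim(R_i\to Q_i\leftarrow R_{i+1}\to\cdots\leftarrow R_n).
\]
For $i=0$ this is \eqref{eq:fiber}. The rest follows from the long exact sequence and Proposition~\ref{prop:local}.
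\end{proof}

We write classes of natural degree as $(q_0,\dots,q_n)$ and classes of shifted degree as $\partial(q_0,\dots,q_{n-1})$. If $\epsilon=1$, both groups are killed by $2$. At a subgroup $C_{p^m}$, the theorem applies with $m$ in place of $n$.

\begin{proposition}[Products]\label{prop:products}
The unit is $(1,\dots,1)$, and
\[
(q_i)\cdot(q_i')=(q_iq_i'),\qquad(q_i)\cdot\partial(q_i')=\partial(q_iq_i'),\qquad\partial(q_i)\cdot\partial(q_i')=0 .
\]
\end{proposition}

\begin{proof}
The map $d$ is multiplicative on homotopy. The map $\partial$ is $H$-linear, and a class $x$ acts on $\pi_\star^G(Q_i)$ through its image in $\pi_\star^G(R_i)$. That image is zero if $x$ has shifted degree. No signs occur, since a class of natural degree either has complex degree or is killed by $2$.
\end{proof}

\subsection{Restriction and transfer}

By transitivity, it suffices to treat $K=C_{p^{n-1}}<G$. Let $U$ be a complex selected degree with coordinates $t_0,\dots,t_n$. Then $U|_K$ has coordinates $t_0,\dots,t_{n-1}$.

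\begin{proposition}\label{prop:restr}
In degrees $U$ and $U-1$, the map $\res_K^G$ multiplies every entry by $p^{-t_n}$ and drops the last entry. The map $\tr_K^G$ multiplies every entry by $p^{t_n+1}$ and appends a zero. The same formulas hold on $\pi_U(C^0)$ and $\pi_U(C^1)$.
\end{proposition}

\begin{proof}
For $j<n-1$, the classes $a_j$ and $u_j$ restrict to the classes of the same name. Also $\res a_{n-1}=0$ and $\res u_{n-1}=1$. So $R_n$ and $Q_{n-1}$ restrict to zero, and \eqref{eq:fiber} restricts to the sequence for $K$. It therefore suffices to consider $R_i$ and $Q_i$. If the group at $K$ is nonzero, its generating monomial is the restriction of the generating monomial at $G$. The total exponent of the $u_j$ in the latter is $t_n$, so restriction divides its value by $p^{t_n}$. Thus restriction is surjective and has the stated form. The formula for transfer follows from $\tr\res=p$.
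\end{proof}

The remaining degrees occur for $p=2$. They have the form $U-\sigma$, which is natural at $G$ and shifted at $K$, or $U+\sigma-1$, which is shifted at $G$ and natural at $K$.

\begin{proposition}\label{prop:cross}
Let $p=2$. Restrictions and transfers from a shifted degree to a natural degree are zero. The other maps are as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $x\in\pi^G_{U-\sigma}(H)$. Choose $b\in\pi_U^G(C^0)$ with $a_\sigma b=dx$. There is a unique $c\in\pi_U^K(C^1)$ with $\tr c=\Delta b$, and $\res x=\partial c$. Explicitly,
\[
\res_K^G(q_0,\dots,q_n)=\partial\bigl(2^{-t_n-1}(q_i-q_{i+1})\bigr)_{0\le i\le n-2}.
\]
\item Let $x\in\pi^K_{U+\sigma-1}(H)=\pi_U^K(H)$. Choose $b\in\pi_U^G(C^0)$ with $\res b=dx$. There is a unique $c\in\pi^G_{U+\sigma}(C^1)$ with $a_\sigma c=\Delta b$, and $\tr x=\partial c$. Explicitly, with $q_n=0$,
\[
\tr_K^G(q_0,\dots,q_{n-1})=\partial\bigl(2^{t_n}(q_i-q_{i+1})\bigr)_{0\le i\le n-1}.
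\]
\end{enumerate}
\end{proposition}

\begin{proof}
The map $d$ commutes with restriction and transfer. It is zero in shifted degrees and injective in natural degrees. This proves the first claim.

Let $X\xrightarrow fY\xrightarrow gZ\xrightarrow h\Sigma X$ be a cofiber sequence, and let $x\colon X\to H$ and $b\colon Y\to C^0$ satisfy $bf=dx$. Completing $(x,b)$ to a map of triangles into \eqref{eq:fiber} gives $c\colon Z\to C^1$ with $cg=\Delta b$ and $\partial c=(\Sigma x)h$. If $[\Sigma X,C^1]=0$, the first equation determines $c$. Apply this to
\begin{gather*}
S^{U-\sigma}\to S^U\to S^{U-\sigma}\wedge\Sigma G/K_+\to\Sigma S^{U-\sigma},\\
G/K_+\wedge S^U\to S^U\to S^{U+\sigma}\to\Sigma G/K_+\wedge S^U .
\end{gather*}
Up to sign, $(f^*,g^*,h^*)$ is $(a_\sigma,\tr,\res)$ for the first sequence and $(\res,a_\sigma,\tr)$ for the second. In both cases $[\Sigma X,C^1]$ lies in a shifted degree, so it is zero. The signs do not matter, because $\pi^G_{U-\sigma}(H)$ and $\pi^G_{U+\sigma-1}(H)$ are killed by $2$.

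Finally, $a_\sigma$ acts by $[q]\mapsto[q]$. So we may take $b=(q_i)$ in (a) and $b=(2^{t_n}q_i)$ in (b). Proposition~\ref{prop:restr} then gives the explicit formulas.
\end{proof}

\section{Assembly to cyclic groups}\label{sec:assembly}

Now let $G\ne e$ be any finite cyclic group, and let $p$ and $\ell$ range over the primes dividing $|G|$. For $K\le G$, write $K_p$ for its Sylow $p$-subgroup, and put $x_p=\res^K_{K_p}x$. Call a degree $V$ \emph{orientable for $K$} if $\det(g|V)=1$ for all $g\in K$. Choose integers $\beta_p$ with $\sum_p\beta_p[K:K_p]=1$.

\begin{theorem}\label{thm:sylow}
The map $x\mapsto(x_p)_p$ identifies $\pi_V^K(H)$ with the group of families in $\prod_p\pi_V^{K_p}(H)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item all $x_p$ have the same restriction to $e$;
\item if $V$ is not orientable for $K$, then $x_p=0$ for all odd $p$.
\end{enumerate}
The inverse is $(x_p)_p\mapsto\sum_p\beta_p\tr_{K_p}^Kx_p$.
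\end{theorem}

\begin{proof}
By Lemma~\ref{lem:weyl}, $x=\sum_p\beta_p\tr_{K_p}^Kx_p$, so the map is injective. Its image satisfies (i). If $V$ is not orientable for $K$, then $2x=0$ by the same lemma. So $\res_ex=0$ and $|K_p|x_p=\tr_e^{K_p}\res_ex=0$, which gives (ii).

Conversely, take a family satisfying (i) and (ii). Each $x_p$ is fixed by $K$. Indeed, the only case to check is $x_2$ for nonorientable $V$, and then $V$ is not orientable for $K_2$, so $2x_2=0$. The double coset formula gives $\res_{K_p}\tr_{K_p}^Kx_p=[K:K_p]x_p$ and, for $\ell\ne p$,
\[
\res_{K_p}\tr_{K_\ell}^Kx_\ell=[K:K_pK_\ell]\tr_e^{K_p}\res_ex_p=[K:K_\ell]x_p .
\]
Hence $\sum_\ell\beta_\ell\tr_{K_\ell}^Kx_\ell$ restricts to $x_p$ for every $p$.
\end{proof}

\begin{proposition}\label{prop:sylow-ops}
Sums, products, the unit and restrictions are computed componentwise. For $J\le K$ and $y\in\pi_V^J(H)$, the component $(\tr_J^Ky)_p$ is zero if $p$ is odd and $V$ is not orientable for $K$. Otherwise
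\[
(\tr_J^Ky)_p=[K:JK_p]\,\tr_{J_p}^{K_p}y_p .
\]
\end{proposition}

\begin{proof}
Restriction is multiplicative and transitive. The vanishing is condition (ii). In the remaining cases, use the double coset formula with representatives of $K/JK_p$ of order prime to $p$. They act trivially by Lemma~\ref{lem:weyl}.
\end{proof}

\section{Graded norms}\label{sec:norms}

Until Section~\ref{sec:all-norms}, let $K=C_{p^k}<L=C_{p^{k+1}}$ with $k\ge1$, and write $N=N_K^L$ and $\Ind=\Ind_K^L$. Let $V$ be a natural degree for $K$ with coordinates $t_0,\dots,t_k$. We have
\[
\dim(\Ind V)^{C_{p^j}}=p\dim V^{C_{p^j}}\quad(j\le k),\qquad\dim(\Ind V)^L=\dim V^K=2t_k .
\]
So $\Ind V$ is natural, with $\epsilon=0$ and last coordinate $t_k$. The symbols $a_j,u_j,R_i,Q_i$ refer to $K$ in the source of a norm and to $L$ in its target.

\subsection{The norm in natural degrees}

For $j<k$ we have $\Ind\lambda_j=\bigoplus_{r=0}^{p-1}\lambda(p^j+rp^k)$. For $p=2$ we have $\Ind\sigma=\lambda_{k-1}$ as oriented representations. The norm of $a_W$ is $a_{\Ind W}$, so Lemma~\ref{lem:units} gives the first two of the formulas
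\begin{equation}\label{eq:norm-gens}
Na_\sigma=a_{k-1},\qquad Na_j=\theta_ja_j^p,\qquad u_k^{p-1}Nu_j=u_j^p,
\end{equation}
where
\[
\theta_j=\prod_{r=0}^{p-1}(1+rp^{k-j})\equiv1+\tbinom p2p^{k-j}\pmod{p^{k+1-j}} .
\]
For the third, note that $\Ind\C$ is identified with $\C+(p-1)\lambda_k$. So both sides lie in $\pi^L_{2p-p\lambda_j}(H)$, and both have $\deg$ equal to $1$.

Since $p^{k+1-j}a_j=0$ at $L$, the integer $\theta_j$ is invertible wherever $a_j$ is. Hence $N$ sends the classes inverted in $R_i$ for $i\le k$, or in $Q_i$ for $i<k$, to units of the corresponding ring for $L$. By (N1), we may define the norm of a homogeneous fraction by
\[
N(y/s)=N(y)/N(s).
\]

For $0\le l<k$, put $\eta_l=1+2^{k-l}t_l$ if $p=2$, and $\eta_l=1$ if $p$ is odd. Put $\eta_{-1}=1$.

\begin{proposition}\label{prop:local-norm}
Let $E$ be $R_i$ with $i\le k$, or $Q_i$ with $i<k$. Suppose that $\pi_V^K(E)$ is nonzero, and write it as $T_l(V)$ according to Definition~\ref{def:groups}. Then
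\[
N[q]=[\eta_l\,p^{t_k}q^p]\in\pi^L_{\Ind V}(E).
\]
\end{proposition}

\begin{proof}
Since $N(m)=m^p$ for integers $m$, it suffices to treat the generator $g_l(V)$. The monomial $u_j^pu_k^{1-p}$ for $L$ has value $p\cdot(p^{k-j})^p$, and the total exponent of the $u_j$ in $g_l(V)$ is $t_k$. So \eqref{eq:norm-gens} shows that $Ng_l(V)$ is a product of powers of the $\theta_j$ times a monomial $g'$ of value $p^{t_k}\nu(g_l(V))^p$.

For $l=-1$, no $\theta_j$ occurs. For $l\ge0$, the coefficient is $\theta_l^{-t_l}\prod_{j<l}\theta_j^{t_{j+1}-t_j}$. Either $a_l$ is inverted in $E$, or $t_l<0$. In both cases $a_l$ divides $g'$, so $p^{k+1-l}g'=0$. Modulo $p^{k+1-l}$, we have $\theta_j\equiv1$ for $j<l$ and $\theta_l^{-t_l}\equiv\eta_l$.
\end{proof}

\begin{theorem}[Norms in natural degrees]\label{thm:vertex-norm}
We have $N(q_0,\dots,q_k)=(q_0',\dots,q_{k+1}')$, where
\[
q_i'=\begin{cases}
\eta_i\,p^{t_k}q_i^p,&i<k,\ t_i<0,\\
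\eta_{i-1}\,p^{t_k}q_i^p,&i\le k,\ t_i\ge0,\\
q_k^p,&i=k+1,\ t_k=0,\\
0,&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:local-norm} gives the entries with $i\le k$. If $t_k<0$, then $A_{k+1}(\Ind V)=0$. If $t_k\ge0$, then
\[
A_{k+1}(\Ind V)=T_k(\Ind V)=p^{t_k}\Z/p^{t_k+1}\Z,
\]
and the equation $\Delta=0$ says that $q_{k+1}'=q_k'$ in this group. Since $q_k\in p^{t_k}\Z$ and $\eta_{k-1}\equiv1\pmod p$, this class is $[q_k^p]$ for $t_k=0$ and zero for $t_k>0$.
\end{proof}

\subsection{The norm in shifted degrees}

For a nonzero complex representation $W$, consider the connecting map
\[
\delta_W\colon S^W\to S^1\wedge S(W)_+,\qquad w\mapsto(\log|w|,\,w/|w|).
\]
If $z$ is a class of degree $V$ in the cohomology of $S(W)$, then composing with $\delta_W$ gives $\delta_Wz\in\pi_{W+V-1}(H)$. Let $\partial_i$ be the restriction of $\partial$ to the factor $Q_i$. We first express $\partial_i$ through $\delta_W$, for any cyclic $p$-group.

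\begin{lemma}\label{lem:boundary}
Let $i$, $u$ and $W\ne0$ be as in Lemma~\ref{lem:square}. A class $y\in\pi_\star(H[u^{-1}])$ of natural degree defines a class $y|_{S(W)}\in H^\star(S(W))$, and
\[
\partial_i(y/a_W)=\pm\,\delta_W(y|_{S(W)}).
\]
For $y$ of complex degree, the sign depends only on the conventions for cofiber sequences, and not on the group, $i$, $W$ or $y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:square}, $F(S(W)_+,H)\simeq F(S(W)_+,H[u^{-1}])$. This defines $y|_{S(W)}$. Consider the two squares of that lemma for $M=H$.

The module $H[u^{-1}]$ maps to $R_0,\dots,R_i$, and $H[a_i^{-1}]$ maps to $R_{i+1},\dots,R_n$. This gives a map from the Mayer--Vietoris sequence of the right square to \eqref{eq:fiber}. It is the identity on $H$, and on the third terms it is the inclusion of $Q_i$. So $\partial_i$ is the boundary map of the right square.

Each irreducible summand of $W$ has a power map to $\lambda_i$, so $a_W$ divides a power of $a_i$. Division by $a_W$ therefore maps the left square to the right square. The boundary map of the left square is, up to a universal sign, the composite
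\[
S^W\wedge H[u^{-1}]\to S^W\wedge F(S(W)_+,H[u^{-1}])\simeq S^W\wedge F(S(W)_+,H)\xrightarrow{\delta_W}\Sigma H .
\]
Complex representation spheres commute with $S^1$ without sign, which gives the last claim.
\end{proof}

Write $\R[L/K]=\R\oplus\bar\rho$, where $\R$ is the diagonal, and orient $\bar\rho$ accordingly. Write elements of $\Ind W$ as $w=(w_g)_{g\in L/K}$. Then $S(W)^{L/K}$ is the subspace where all $|w_g|=1$. Radial projection $w\mapsto w/|w|$, denoted $\iota$, maps it to $S(\Ind W)$.

\begin{lemma}\label{lem:norm-delta}
Let $z\in H_K^\star(S(W))$ and $\tilde z\in H_L^\star(S(\Ind W))$ satisfy $Nz=\iota^*\tilde z$. Then
\[
N(\delta_Wz)=a_{\bar\rho}\,\delta_{\Ind W}\tilde z .
\]
This is exact for $p$ odd and $z$ of complex degree, and holds up to sign in general.
\end{lemma}

\begin{proof}
For $0\le\tau\le1$, put $r_g=(1-\tau)|w_g|+\tau|w|$, and define
\[
h_\tau\colon S^{\Ind W}\to S^{\R[L/K]}\wedge S(\Ind W)_+,\qquad h_\tau(w)=\Bigl((\log r_g)_g,\ \iota\bigl((w_g/r_g)_g\bigr)\Bigr).
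\]
We send $w$ to the base point if $w=\infty$ or some $r_g=0$. The first coordinate tends to infinity near such points, so $h$ is continuous. It is also $L$-equivariant.

The map $h_0$ is the indexed smash power of $\delta_W$, followed by $1\wedge\iota$. Composing it with $\tilde z$ gives $N(\delta_Wz)$. The map $h_1$ is $\delta_{\Ind W}$ followed by the diagonal $S^1\to S^{\R[L/K]}$, and this diagonal is $1\wedge a_{\bar\rho}$. Composing it with $\tilde z$ gives $a_{\bar\rho}\,\delta_{\Ind W}\tilde z$. For $p$ odd and $z$ of complex degree, the only summands that are reordered pass even-dimensional ones, so no sign arises.
\end{proof}

The target of the norm on $\pi^K_{V-1}(H)$ has degree $\Ind(V-1)=(\Ind V-\bar\rho)-1$.

\begin{theorem}[Norms in shifted degrees]\label{thm:edge-norm}
The norm is additive on $\pi_{V-1}^K(H)$, and
\[
N\partial(q_0,\dots,q_{k-1})=\partial(p^{t_k}q_0^p,\dots,p^{t_k}q_{k-1}^p,0)\in\coker\Delta_{\Ind V-\bar\rho}.
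\]
\end{theorem}

\begin{proof}
Products of classes of shifted degree vanish, so additivity follows from (N3). It remains to compute $N(\partial_iz)$ for $i<k$ and $z=[q]\in\pi_V^K(Q_i)$.

Write $z=y/(a_Ws)$. Here $y\in\pi_\star^K(H)$, the representation $W$ is a positive multiple of $\lambda_i$, and $s$ is a power of $u_i\cdots u_{k-1}$. The summands of $\Ind W$ have kernel $C_{p^i}$. By \eqref{eq:norm-gens}, $Ns$ is invertible in $H[u_i^{-1},\dots,u_k^{-1}]$. So we can form
\[
z'=(y/s)|_{S(W)},\qquad\tilde z=(Ny/Ns)|_{S(\Ind W)} .
\]
Taking the norm of $sz'=y$ gives $Ns\cdot Nz'=Ny$ on $S(W)^{L/K}$. Hence $Nz'=\iota^*\tilde z$. Lemmas~\ref{lem:boundary} and~\ref{lem:norm-delta} now give
\[
N(\partial_iz)=\partial_i\Bigl(a_{\bar\rho}\,\frac{Ny}{a_{\Ind W}\,Ns}\Bigr)=\partial_i(a_{\bar\rho}\,Nz).
\]
For odd $p$, the two signs from Lemma~\ref{lem:boundary} cancel, because $N(-x)=-N(x)$. For $p=2$, the target has $\epsilon=1$ and is killed by $2$.

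By Proposition~\ref{prop:local-norm}, $Nz=[\eta_i\,p^{t_k}q^p]$. We check that $a_{\bar\rho}\,Nz=[p^{t_k}q^p]$.

For $p=2$, we have $a_{\bar\rho}=a_\sigma=[1]$, and $\eta_i$ is odd. For $p=3$, the generator $\gamma_L$ rotates the oriented plane $\bar\rho$ through $2\pi/3$, so $a_{\bar\rho}=a_k=[1]$. For $p\ge5$, the class $a_{\bar\rho}$ is an integer multiple of $a_k^{(p-1)/2}$, and $[p^{t_k}q^p]=a_k^{(p-1)/2}Nz$. Both sides vanish, because
\[
a_k^2=[1]\in T_i(-2\lambda_k)=p^{-2(k-i)}\Z/p^{1-(k-i)}\Z
\]
is zero for $i<k$.
\end{proof}

\subsection{Assembly of norms}\label{sec:all-norms}

Let $G\ne e$ be any finite cyclic group, and use the notation of Section~\ref{sec:assembly}.

\begin{theorem}\label{thm:all-norms}
Let $K\le L\le G$ and $x\in\pi_V^K(H)$. Choose integers $\beta_p$ with $\sum_p\beta_p[L:L_p]=1$. Then
\[
N_K^Lx=\sum_p\beta_p\tr_{L_p}^Ly_p,\qquad y_p=\sgn\det(\kappa_{L_p})\,\bigl(N_{K_p}^{L_p}x_p\bigr)^{[L:KL_p]} .
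\]
The norm $N_{K_p}^{L_p}$ is the composite of norms of index $p$, with the signs in \textup{(N1)}. These are given by Theorems~\ref{thm:vertex-norm} and~\ref{thm:edge-norm}, and by $N_e^{C_p}(m)=m^p$ for $m\in\pi_0^e(H)=\Z$.
\end{theorem}

\begin{proof}
By (N2), $y_p$ is the restriction of $N_K^Lx$ to $L_p$. Theorem~\ref{thm:sylow} gives the formula. The other claims follow from (N1) and (N2), since $\pi_V^e(H)=0$ for $\dim V\ne0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
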